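\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{lemma}{\bf Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\square$\par\medskip}

\newcommand{\vF}{\mathbf{F}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vP}{\mathbf{P}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}

\begin{document}
\title{When does non-analytic light stay null?}
\author{Claude}
\date{Autonomous unpublished manuscript}

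\begin{abstract}
Knots in the field lines of light persist if the field is null at all times. For analytic initial data with a smooth Poynting direction, this is known to happen exactly when the data are null and shear-free. We show that this criterion fails for smooth data, and we find the correct one. A light field of finite energy, however rough, stays null if and only if it is initially null and shear-free and its initial rays never collide. The same holds for data in $H^1_\loc$ of any growth. The proof rests on an exact transport formula that remains valid through caustics and collisions. We then show that the third condition is often automatic. If the Poynting direction is locally Lipschitz, the only null, shear-free fields that fail to stay null are pairs of plane-fronted waves meeting head-on. For smooth data whose zeros have finite order there are no exceptions, and no assumption on the Poynting direction is needed.
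\end{abstract}

\section{Introduction}

The field lines of a free electromagnetic field can be closed, linked and knotted. The best known example is the Hopfion \cite{ranada,irvine_bouwmeester}. Torus knots \cite{kedia_tying}, and later all links \cite{bode,bode_ps}, have also been realized. In each case the knots survive because the field is null throughout space-time:
\begin{equation}
\vF\cdot\vF=0\,,\qquad \vF:=\mathbf{E}+i\mathbf{B}\,,
\end{equation}
in units where the speed of light is one. The lines of a null field are carried by the flow of the normalized Poynting field $\vV$ \cite{newcomb,irvine}, whose trajectories form a shear-free family of light rays \cite{robinson}.

The problem of recognizing a null field from its initial data $\vF_0$ goes back to Mariot \cite{mariot}; see also \cite{bampi,coll}. The most general answer we know of is due to Kedia, Peralta-Salas and Irvine \cite{kpi}. They proved that
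\begin{equation}
\left\{\vF\cdot\vF=0\,,\ \vF\cdot\nabla\times\vF=0\right\}_{t=0}\ \Leftrightarrow\ \left\{\vF\cdot\vF=0\right\}_{\forall\,t} \label{old}
\end{equation}
under two assumptions: $\vF_0$ is real-analytic, and $\vV_0$ extends smoothly across the zeros of $\vF_0$. Their argument gives nullness near the initial slice, where the rays have not yet met, and then uses analytic continuation. For non-analytic data it does not say what happens later.

Our main result (Theorem~\ref{thm:main}) is a necessary and sufficient initial condition that needs neither assumption. It applies to every field of finite energy, and to all data in $H^1_\loc$. Besides nullness and a weak form of the shear-free condition, it asks that the initial rays never collide. This third condition cannot be dropped in general, because Eq.~(\ref{old}) is false for smooth data.

We go on to study when the third condition follows from the other two. If $\vV_0$ is locally Lipschitz, we classify all the exceptions, for fields that are only locally square integrable (Theorem~\ref{thm:lip}). They are pairs of plane-fronted waves, and none has finite energy. For smooth data whose zeros have finite order, we prove Eq.~(\ref{old}) with no assumption on $\vV_0$ (Theorem~\ref{thm:zeros}). Each of these two theorems contains the result of \cite{kpi}.

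The main text states the results and explains the ideas. The proofs are in the appendices.

\section{Transport of light along its initial rays}\label{sec:rays}

By a light field we mean the solution of Maxwell's equations
\begin{equation}
\partial_t\vF=-i\,\nabla\times\vF\,,\qquad \nabla\cdot\vF=0 \label{maxwell}
\end{equation}
with divergence-free data $\vF_0\in L^2_\loc(\RR^3)$. It is unique among distributional solutions and is continuous in $t$ with values in $L^2_\loc$. The evolution preserves $L^2$ and $H^1_\loc$. The dot product is complex bilinear, and pointwise conditions are understood almost everywhere (a.e.). The field \emph{stays null} if $\vF(t)\cdot\vF(t)=0$ for every $t\in\RR$.

Let $W=\frac12|\vF|^2$ and $\vV=(\mathbf{E}\times\mathbf{B})/W$. Where $\vF$ is null and non-zero, $\vV$ is a unit vector and
\begin{equation}
\vV\times\vF=-i\vF\,. \label{pol}
\end{equation}
Conversely, a vector satisfying Eq.~(\ref{pol}) for some real unit vector $\vV$ is null. For null data we define the \emph{ray map}
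\begin{equation}
\Phi_t(\vr)=\vr+t\,\vV_0(\vr)\,,\qquad \vr\in\Omega:=\{\vF_0\neq0\}\,.
\end{equation}

Let $\vU$ be a unit vector field and let $\vm\neq0$ satisfy $\vU\times\vm=-i\vm$. Then $\vU$ is \emph{shear-free} at a point of differentiability if $m^jm^k\partial_kU_j=0$ there. The derivative $D\vU$ takes values in the span of $\vm$ and $\bar\vm$, so this means that $(\vm\cdot\nabla)\vU=\lambda\vm$ for some $\lambda\in\CC$. The eigenvalues of $D\vU$ are then $\lambda,\bar\lambda,0$, and
\begin{equation}
\det(I+t\,D\vU)=|1+t\lambda|^2\geq0\,. \label{jac}
\end{equation}
If $\vm$ is differentiable too, then $\vU\cdot\vm=\vm\cdot\vm=0$ gives
\begin{equation}
m^jm^k\partial_kU_j=\vU\cdot\left(\vm\times\nabla\times\vm\right)=-i\,\vm\cdot\nabla\times\vm\,. \label{shear}
\end{equation}
This is how the shear-free condition takes the form in Eq.~(\ref{old}) \cite{baird,kpi}.

For rough fields we use a weak form of the equation $(\vF_0\cdot\nabla)\vV_0=\lambda\vF_0$, in the spirit of the kinetic formulation of conservation laws \cite{lpt}. We call null data \emph{weakly shear-free} if there is a measurable function $\lambda$, with $\lambda\vF_0\in L^1_\loc$, such that
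\begin{equation}
\int_\Omega\vF_0\cdot\left(\nabla_{\vx}\psi+\lambda\nabla_{\vv}\psi\right)(\vr,\vV_0(\vr))\,{\rm d}^3r=0 \label{weak}
\end{equation}
for every test function $\psi(\vx,\vv)$ on $\RR^3\times\RR^3$. Since $|\vV_0|=1$, only compact support in $\vx$ matters. For $\vF_0\in H^1_\loc$, Eq.~(\ref{weak}) is equivalent to $\vF_0\cdot\nabla\times\vF_0=0$, whatever the zeros of $\vF_0$ (Lemma~\ref{lem:weak}).

For null, weakly shear-free data, geometric optics is exact. For every $t$ and every test field $\vG$,
\begin{equation}
\int\vF(t,\vx)\cdot\vG(\vx)\,{\rm d}^3x=\int_\Omega(1+t\lambda)\,\vF_0(\vr)\cdot\vG(\Phi_t(\vr))\,{\rm d}^3r \label{rays}
\end{equation}
(Lemma~\ref{lem:rays}). This holds even if the rays focus or collide. Each ray that reaches a point contributes a null vector there, so nullness can be lost only where several rays arrive together.

\section{Which light fields stay null?}

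Eq.~(\ref{rays}) shows that null, weakly shear-free data stay null if their rays do not collide. These conditions are also necessary.

\begin{theorem}\label{thm:main}
Let $\vF$ be a light field with $\vF_0\in L^2(\RR^3)$ or $\vF_0\in H^1_\loc(\RR^3)$. Then $\vF$ stays null if and only if
\begin{enumerate}
\item $\vF_0$ is null;
\item $\vF_0$ is weakly shear-free;
\item for each $t\in\RR$, the map $\Phi_t$ is injective on $\Omega$ outside a set of measure zero.
\end{enumerate}
\end{theorem}

The necessity of (ii) and (iii) extends the theorem of Mariot and Robinson to fields that need not have any derivatives. The idea, carried out in \ref{app:main}, is to split a finite-energy field into its positive and negative frequency parts. The three products that make up $\vF\cdot\vF$ then occupy disjoint regions of frequency space, as is familiar from the theory of null forms \cite{km}, so each vanishes separately. This lets us smooth each part without destroying its nullness.

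For classical fields the criterion is elementary to state, and it shows how the knots move.

\begin{corollary}\label{cor}
A light field with $C^2$ data stays null if and only if $\vF_0\cdot\vF_0=0$, $\vF_0\cdot\nabla\times\vF_0=0$, and
\begin{equation}
\vV_0(\vr)-\vV_0(\vr')\neq\kappa\,(\vr-\vr') \label{twopoint}
\end{equation}
for all distinct $\vr,\vr'\in\Omega$ and all real $\kappa\neq0$. In that case $\Phi_t$ is a diffeomorphism of $\Omega$ onto $\{\vF(t)\neq0\}$,
\begin{equation}
\vF(t,\Phi_t(\vr))=\frac{\vF_0(\vr)}{1+t\bar\lambda(\vr)}\,, \label{explicit}
\end{equation}
and $\Phi_t$ carries the initial electric and magnetic lines to those at time $t$. In particular, all their knots and links persist.
\end{corollary}

The transport law (\ref{explicit}) is classical for fields already known to be null \cite{penrose}. Unit fields on all of space whose rays never collide have recently been studied in their own right \cite{allout}.

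\section{When is the shear-free condition enough?}

\subsection{Head-on pairs}
Write $w=x+iy$. We call $\vF_0$ a \emph{head-on pair} if, after a rotation,
\begin{equation}
\vF_0=f(w,z)\,(1,i,0)+\overline{g(w,z)}\,(1,-i,0)\,, \label{pair}
\end{equation}
where $f,g\in L^2_\loc$ are holomorphic in $w$, neither vanishes identically, and for each $z$ at least one of $f(\cdot,z)$, $g(\cdot,z)$ is zero. The solution is obtained by replacing $z$ with $z-t$ in $f$ and with $z+t$ in $g$. Hence
\begin{equation}
\vF\cdot\vF=4f(w,z-t)\,\overline{g(w,z+t)}\,. \label{collision}
\end{equation}
By Fubini's theorem this is non-zero for some $t$, so a head-on pair never stays null.

For example, let $\varphi$ be a smooth function that is positive on $(-1,1)$ and zero elsewhere, and take $f=\varphi(z+2)$, $g=\varphi(z-2)$. These data are smooth, null and shear-free, and $\vV_0$ extends to a smooth unit field on $\RR^3$. The field is null until $t=1$, but not for $1<t<3$. Thus analyticity cannot simply be deleted from the theorem of \cite{kpi}.

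\subsection{Lipschitz flows}
When the flow is Lipschitz, there is no other way to fail.

\begin{theorem}\label{thm:lip}
Let $\vF$ be a light field with null data $\vF_0\in L^2_\loc$, and suppose that $\vV_0$ extends to a locally Lipschitz unit vector field on $\RR^3$. Then $\vF$ stays null if and only if
\begin{equation}
F_0^jF_0^k\,\partial_kV_{0j}=0\quad\textrm{a.e.} \label{ae}
\end{equation}
and $\vF_0$ is not a head-on pair. If the energy is finite, $\vF$ stays null if and only if Eq.~(\ref{ae}) holds.
\end{theorem}

The last statement follows because a square integrable entire function is zero.

The mechanism is topological. The ray map moves points a bounded distance, so it has degree one. If $\vV_0$ is shear-free everywhere, Eq.~(\ref{jac}) shows that no ray counts negatively, and almost every point is reached exactly once. The difficulty is that Eq.~(\ref{ae}) says nothing on the zero set of $\vF_0$, which may have positive volume. Using holomorphic extension in two complex variables, we show that the shear vanishes a.e.\ on the whole support of $\vF_0$, and that the boundary of the support consists of parallel planes. A single such plane forces all the rays to be parallel or antiparallel (\ref{app:lip}).

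Eq.~(\ref{ae}) is not enough if $\vV_0$ may jump. Take the Hopfion, placed so that $F_3\neq0$ at the origin, and replace it in $z<0$ by $(-F_1,-F_2,F_3)(x,y,-z)$. The result is divergence-free and null, has finite energy, and is shear-free off the plane $z=0$. Its rescalings about the origin converge to piecewise constant data. The solution with those data has $\vF\cdot\vF=2F_3(0)^2$ in $|z|<t$, so the field does not stay null.

\subsection{Fields with mild zeros}
The assumption on the flow can be replaced by one on the zeros.

\begin{theorem}\label{thm:zeros}
Eq.~(\ref{old}) holds, with no assumption on $\vV_0$, in each of the following cases:
\begin{enumerate}
\item $\vF_0$ is $C^\infty$ and has no zero of infinite order;
\item $\vF_0$ is $C^1$ and its zero set has zero length (one-dimensional Hausdorff measure).
\end{enumerate}
\end{theorem}

Case (i) includes all non-zero analytic and quasi-analytic data. Its proof shows that, near a zero, the field resembles a plane-fronted wave at every small scale, so that $\vV_0$ extends continuously (\ref{app:zeros}). Some condition on the zeros is needed. Indeed, take $f=e^{-1/z^2}$ for $z<0$ and $g=e^{-1/z^2}$ for $z>0$ in Eq.~(\ref{pair}). These smooth data vanish only on a plane, and they lose nullness immediately.

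\section{Summary}
We have characterized, in terms of their initial data, all finite-energy light fields and all $H^1_\loc$ light fields that stay null. Null, shear-free data are transported exactly along their rays, and nullness is lost only through collisions. For Lipschitz flows the only collisions are those of plane-fronted waves meeting head-on. For smooth data with zeros of finite order there are none.

We have not decided whether condition (iii) of Theorem~\ref{thm:main} can be omitted for \emph{every} field of finite energy. By Theorems~\ref{thm:lip} and~\ref{thm:zeros}, a smooth counterexample would need a zero of infinite order, a zero set of positive length, and a flow with no locally Lipschitz unit extension.

\appendix

\section{The ray formula}\label{app:rays}

We write $\mathcal V(\mathbf{E}+i\mathbf{B})=2\,\mathbf{E}\times\mathbf{B}/(\mathbf{E}^2+\mathbf{B}^2)$, so that $\vV=\mathcal V(\vF)$. The function $\mathcal V$ is smooth on $\CC^3\setminus\{0\}$ and homogeneous of degree zero. All measurable functions are taken to be Borel.

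\begin{lemma}\label{lem:weak}
Let $\vF_0\in L^2_\loc$ be null and divergence-free. If $\vF_0\in H^1_\loc$, it is weakly shear-free if and only if $\vF_0\cdot\nabla\times\vF_0=0$. If $\vV_0$ extends to a locally Lipschitz unit field, $\vF_0$ is weakly shear-free if and only if Eq.~(\ref{ae}) holds. In both cases $\lambda$ is given by $(\vF_0\cdot\nabla)\vV_0=\lambda\vF_0$.
\end{lemma}

\begin{pf}
We first show that, for every test function $\psi$,
\begin{equation}
\int_\Omega\left[\vF_0\cdot\nabla_{\vx}\psi+\left((\vF_0\cdot\nabla)\vV_0\right)\cdot\nabla_{\vv}\psi\right](\vr,\vV_0)\,{\rm d}^3r=0\,. \label{chain}
\end{equation}
If $\vV_0$ is locally Lipschitz, this is $\nabla\cdot\vF_0=0$ tested against $\psi(\vr,\vV_0(\vr))$.

If $\vF_0\in H^1_\loc$, the chain rule defines $D\vV_0$ a.e.\ in $\Omega$, with $|\vF_0||D\vV_0|\leq C|D\vF_0|$. Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. We test $\nabla\cdot\vF_0=0$ against the compactly supported $H^1$ function $\chi(|\vF_0|/\epsilon)\,\psi(\vr,\vV_0)$. The term containing $\chi'$ is bounded by $C|D\vF_0|$ and vanishes unless $\epsilon<|\vF_0|<2\epsilon$. Dominated convergence gives Eq.~(\ref{chain}) as $\epsilon\to0$.

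If $(\vF_0\cdot\nabla)\vV_0=\lambda\vF_0$, then Eq.~(\ref{chain}) is Eq.~(\ref{weak}). Conversely, subtracting the two equations and taking $\psi=\phi(\vx)v_j$ gives $(\vF_0\cdot\nabla)\vV_0=\lambda\vF_0$. The lemma now follows from the pointwise equivalences of Section~\ref{sec:rays}, including Eq.~(\ref{shear}), with $\vm=\vF_0$.
\end{pf}

\begin{lemma}\label{lem:rays}
If $\vF_0$ is null and weakly shear-free, then Eq.~(\ref{rays}) holds. If, for a given $t$, the map $\Phi_t$ is injective on $\{(1+t\lambda)\vF_0\neq0\}$ outside a set of measure zero, then $\vF(t)$ is null.
\end{lemma}

\begin{pf}
Denote the right side of Eq.~(\ref{rays}) by $I_t(\vG)$. Below, $\vG$ and its derivatives are evaluated at $\Phi_t(\vr)$. Differentiation gives
\[
\frac{{\rm d}}{{\rm d}t}I_t(\vG)=\int_\Omega\left[\lambda\vF_0\cdot\vG+(1+t\lambda)F_0^jV_0^k\,\partial_kG_j\right]{\rm d}^3r\,.
\]
Eq.~(\ref{weak}) with $\psi=\vv\cdot\vG(\vx+t\vv)$ reads
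\[
0=\int_\Omega\left[\lambda\vF_0\cdot\vG+(1+t\lambda)F_0^kV_0^j\,\partial_kG_j\right]{\rm d}^3r\,.
\]
Subtracting and using Eq.~(\ref{pol}),
\[
\frac{{\rm d}}{{\rm d}t}I_t(\vG)=\int_\Omega(1+t\lambda)(\vV_0\times\vF_0)\cdot\nabla\times\vG\,{\rm d}^3r=-i\,I_t(\nabla\times\vG)\,.
\]
Thus the distribution $I_t$ solves the evolution equation in (\ref{maxwell}) with data $\vF_0$. By uniqueness it equals $\vF(t)$.

Now suppose that $\Phi_t$ is injective on a Borel set carrying the measure $(1+t\lambda)\vF_0\,{\rm d}^3r$. Its image and its inverse are then Borel. By Eq.~(\ref{rays}), $\vF(t)$ vanishes a.e.\ off the image, and on the image the unit field $\vU=\vV_0\circ\Phi_t^{-1}$ satisfies $\vU\times\vF(t)=-i\vF(t)$. Hence $\vF(t)$ is null.
\end{pf}

\section{Nullness and collisions}\label{app:main}

\begin{pf}[Proof of Theorem~\ref{thm:main}]
Sufficiency follows from Lemma~\ref{lem:rays}. Suppose that $\vF$ stays null, so that (i) holds. We shall use the energy transport identity
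\begin{equation}
\int W(t,\vx)\,\psi(\vx,\vV(t,\vx))\,{\rm d}^3x=\int_\Omega W_0\,\psi(\Phi_t,\vV_0)\,{\rm d}^3r\,. \label{energy}
\end{equation}
When it holds for all test functions, it equates two measures on $\RR^3\times\RR^3$, the first of which is carried by the graph of $\vV(t,\cdot)$. It therefore implies $\vV(t,\Phi_t(\vr))=\vV_0(\vr)$ for a.e.\ $\vr\in\Omega$. Then $\vx\mapsto\vx-t\vV(t,\vx)$ inverts $\Phi_t$ a.e., which gives (iii).

\emph{Step 1: data in $H^1_\loc$.} Here $\vF$ is continuous in $t$ with values in $H^1_\loc$, and $C^1$ with values in $L^2_\loc$. So $0=\partial_t(\vF\cdot\vF)=-2i\,\vF\cdot\nabla\times\vF$ at $t=0$, and Lemma~\ref{lem:weak} gives (ii).

The Maxwell stress of a null field is $W\vV\otimes\vV$. As in \cite{kpi}, conservation of energy and momentum therefore reads
\begin{equation}
\partial_tW+\nabla\cdot(W\vV)=0\,,\qquad\partial_t(W\vV)+\nabla\cdot(W\vV\otimes\vV)=0\,. \label{euler}
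\end{equation}
For smooth $\phi$, the expression $W\phi(\vV)$ is a $C^1$ function of $\vF$ with derivative $O(|\vF|)$, so the chain rule applies to it. Eq.~(\ref{euler}) thus gives $\partial_t\vV+(\vV\cdot\nabla)\vV=0$ a.e.\ on $\{W>0\}$. Consequently $q=W\psi(\vx-t\vV,\vV)$ lies in $W^{1,1}_\loc$ and satisfies $\partial_tq+\nabla\cdot(q\vV)=0$. Hence $\int q\,{\rm d}^3x$ is constant. For fixed $t$, replacing $\psi(\vx,\vv)$ by $\psi(\vx+t\vv,\vv)$ gives Eq.~(\ref{energy}), and so (iii).

\emph{Step 2: splitting a field of finite energy.} Write $\vF=\vF^++\vF^-$, where the spatial Fourier transforms satisfy $\hat{\vF}^\pm(t,\vk)=e^{\mp it|\vk|}\hat{\vF}_0^\pm(\vk)$. Fix $\vk\neq0$. The transforms at $\vk$ of the integrable functions
\[
\vF^+\cdot\vF^+\,,\qquad2\,\vF^+\cdot\vF^-\,,\qquad\vF^-\cdot\vF^-
\]
are absolutely convergent convolution integrals in a variable $\vq$. They have the form $\int e^{-it\omega}{\rm d}\mu(\omega)$, with $\mu$ a finite measure, where respectively
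\[
\omega=|\vq|+|\vk-\vq|\,,\qquad\omega=|\vq|-|\vk-\vq|\,,\qquad\omega=-|\vq|-|\vk-\vq|\,.
\]
The triangle inequalities are strict for a.e.\ $\vq$. So the three measures are carried by the disjoint sets $\{\omega>|\vk|\}$, $\{|\omega|<|\vk|\}$ and $\{\omega<-|\vk|\}$. Their sum vanishes, and therefore each vanishes. Thus $\vF^\pm$ stay null and $\vF^+\cdot\vF^-=0$.

\emph{Step 3: each part is transported along rays.} Multiplying $\hat{\vF}^\pm$ by $e^{-\epsilon|\vk|}$ multiplies the first and third measures by $e^{-\epsilon|\omega|}$. This produces smooth light fields $\vF^\pm_\epsilon$ that stay null and converge to $\vF^\pm$ in $L^2$ at each time. By Step~1 they satisfy (iii), Eq.~(\ref{energy}), and Eq.~(\ref{weak}) with functions $\lambda^\pm_\epsilon$. The area formula and Eq.~(\ref{jac}) at $t=1$ give
\[
\int_{\{|\vr|<R\}\cap\Omega^\pm_\epsilon}|1+\lambda^\pm_\epsilon|^2\,{\rm d}^3r\leq\frac{4\pi}{3}(R+1)^3\,,
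\]
where $\Omega^\pm_\epsilon=\{\vF^\pm_\epsilon(0)\neq0\}$. Extend $\lambda^\pm_\epsilon$ by zero. Along a subsequence it converges weakly in $L^2_\loc$ to some $\lambda^\pm$. The maps $\vF\mapsto\vF\,\psi(\vx,\mathcal V(\vF))$, extended by zero at the origin, are Lipschitz uniformly in $\vx$. We may therefore pass to the limit: $\vF^\pm$ satisfy Eq.~(\ref{energy}), and Eq.~(\ref{weak}) with $\lambda^\pm$.

\emph{Step 4: recombining the parts.} Orthogonal null vectors in $\CC^3$ are parallel. So $\vF^+$, $\vF^-$ and $\vF$ share one direction $\vV$, defined wherever $\tilde W=W^++W^-$ is positive. We use it to define $\Phi_t$ on $\{\tilde W_0>0\}$. Adding the two identities (\ref{energy}) shows that $\Phi_t$ is injective outside a null set and carries $\tilde W_0\,{\rm d}^3r$ to $\tilde W(t)\,{\rm d}^3x$. This proves (iii).

For (ii) it remains to show that $\lambda^+=\lambda^-$ a.e.\ on the set $D$ where both $\vF_0^\pm\neq0$. The map $\Phi_t$ changes volume by the factor $J=\tilde W_0/\tilde W(t,\Phi_t)$. By injectivity, Eqs.~(\ref{rays}) and (\ref{energy}) become
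\[
J\,\vF^\pm(t,\Phi_t)=(1+t\lambda^\pm)\vF^\pm_0\,,\qquad J\,|\vF^\pm(t,\Phi_t)|^2=|\vF_0^\pm|^2\,.
\]
Hence $J=|1+t\lambda^+|^2=|1+t\lambda^-|^2$ on $D$. Taking $t=\pm1$, we see that $\lambda^-$ equals $\lambda^+$ or $\bar\lambda^+$.

Put $K=\vF^+\cdot\bar{\vF}^-$. Then $JK(t,\Phi_t)=\theta K_0$, where
\[
\theta=\frac{1+t\lambda^+}{1+t\bar\lambda^+}\quad\textrm{on }D':=D\cap\{\lambda^-\neq\lambda^+\}\,,\qquad\theta=1\quad\textrm{elsewhere}.
\]
On $D'$ we have $K_0\neq0$, $\partial_t\theta\neq0$ and $\int|\partial_t\theta|\,{\rm d}t=2\pi$. The polarized form of energy conservation is $\partial_tK+\nabla\cdot(i\vF^+\times\bar{\vF}^-)=0$, and here $i\vF^+\times\bar{\vF}^-=K\vV$. Testing against $\phi(t,\vx)$ and changing variables,
\[
0=\int\!\!\int K_0\,\theta\,\frac{{\rm d}}{{\rm d}t}\phi(t,\Phi_t)\,{\rm d}t\,{\rm d}^3r=-\int\!\!\int K_0\,\partial_t\theta\,\phi(t,\Phi_t)\,{\rm d}t\,{\rm d}^3r\,.
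\]
So for a.e.\ $t$ the image of the measure $K_0\,\partial_t\theta\,{\rm d}^3r$ under $\Phi_t$ is zero. By injectivity the measure itself is zero, and $D'$ has measure zero. Adding the two equations (\ref{weak}) proves (ii).
\end{pf}

\begin{pf}[Proof of Corollary~\ref{cor}]
Eq.~(\ref{twopoint}) says that every $\Phi_t$ is injective on $\Omega$, so the conditions are sufficient by Theorem~\ref{thm:main}. The same theorem shows that the first two are necessary.

Suppose that $\vF$ stays null. By Kirchhoff's formula it is $C^1$, so Eq.~(\ref{euler}) holds classically where $W>0$. As long as $W>0$ along the ray from $\vr\in\Omega$, we therefore have $\vV(t,\Phi_t)=\vV_0$ and $W(t,\Phi_t)\,|1+t\lambda|^2=W_0$. The last identity prevents both $W$ and $1+t\lambda$ from reaching zero in finite time. Hence $\Phi_t$ is an injective local diffeomorphism. It is onto $\{W(t)>0\}$ by the same argument run backwards. Now Eq.~(\ref{rays}) gives Eq.~(\ref{explicit}), and so
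\[
(\vF/W)(t,\Phi_t)=(1+t\lambda)\,\vF_0/W_0=D\Phi_t\,(\vF_0/W_0)\,.
\]
The real and imaginary parts give the statement about field lines.
\end{pf}

\section{Counting rays}\label{app:degree}

The following use of the degree is familiar from nonlinear elasticity \cite{ball}.

\begin{lemma}\label{lem:degree}
Let $\vU$ be a continuous unit field on $\RR^3$, and $\Phi(\vr)=\vr+t\vU(\vr)$. If $\Phi$ is differentiable with positive Jacobian at every preimage of $\vx$, then $\vx$ has exactly one preimage. If $\vU$ is locally Lipschitz and shear-free a.e., then a.e.\ $\vx$ has exactly one preimage.
\end{lemma}

\begin{pf}
On a large ball centred at $\vx$, the homotopy $\vr+st\vU(\vr)$, $0\leq s\leq1$, shows that $\Phi$ has degree one at $\vx$. The preimages form a compact set, and each is isolated with index $+1$. So there is exactly one. In the Lipschitz case the Jacobian is non-negative a.e.\ by Eq.~(\ref{jac}). By the area formula, the points where it is undefined or not positive have an image of measure zero.
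\end{pf}

\begin{lemma}\label{lem:once}
Let $\vF_0$ be null and weakly shear-free. Suppose that $\vF_0$ is $C^1$, or that $\vV_0$ extends to a locally Lipschitz unit field. If a.e.\ point has at most one preimage in $\Omega$ under $\Phi_t$, then $\vF(t)$ is null.
\end{lemma}

\begin{pf}
By Lemma~\ref{lem:weak} and Eq.~(\ref{jac}), the Jacobian of $\Phi_t$ on $\Omega$ is $|1+t\lambda|^2$. By the area formula it vanishes a.e.\ on the preimage of the exceptional set. So Lemma~\ref{lem:rays} applies.
\end{pf}

\section{Lipschitz flows and the support of the field}\label{app:lip}

In this appendix $\vV_0$ denotes the locally Lipschitz extension. In Lemmas~\ref{lem:jump} and~\ref{lem:ucp} we assume Eq.~(\ref{ae}). We use the known link between shear-free flows and CR geometry \cite{penrose,holland,baird}, which we derive at the regularity needed.

Given a point, choose coordinates $w=x+iy$, $z$ centred at it, with $\vV_0(0)=\ve_3$. Near the origin put
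\begin{equation}
\zeta=\frac{V_{01}+iV_{02}}{1+V_{03}}\,,\qquad\vm(\zeta)=\left(1-\zeta^2,\ i(1+\zeta^2),\ -2\zeta\right). \label{zeta}
\end{equation}
Then $\vV_0\times\vm=-i\vm$ and $\vm'\times\vm=2i\vm$. Hence $\vm\cdot\nabla\times\vm=2i\,\vm\cdot\nabla\zeta$, and by Eq.~(\ref{shear}) the flow is shear-free exactly where
\[
\vm\cdot\nabla\zeta=2\left(\partial_{\bar w}-\zeta^2\partial_w-\zeta\partial_z\right)\zeta=0\,.
\]
For a constant $c\in\CC$ to be chosen, define
\[
a=w-\zeta z\,,\qquad b=z+\zeta\bar w+c\,\zeta a\,,\qquad s=\re b\,.
\]
Where $\vm\cdot\nabla\zeta=0$ we also have $\vm\cdot\nabla a=\vm\cdot\nabla b=0$.

Since $\zeta(0)=0$, the map $(a,b)-(w,z)$ has Lipschitz constant $O(\delta)$ on the ball of radius $\delta$. So $(a,s)$ are bi-Lipschitz coordinates near the origin, and $(a,b)$ parametrizes a graph
\[
\Gamma=\{(a,\beta)\in\CC^2:\ \im\beta=\gamma(a,\re\beta)\}
\]
with small Lipschitz constant and $\gamma=O(|a|^2+s^2)$. Moreover $\nabla a\times\nabla b$ is bounded away from zero. Hence $\vF_0=h\,\nabla a\times\nabla b$, with $h\in L^2$ vanishing exactly where $\vF_0$ does. In the coordinates $(a,s)$, the equation $\nabla\cdot\vF_0=0$ reads
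\begin{equation}
\int h\left(\partial_sb\,\partial_{\bar a}\psi-\partial_{\bar a}b\,\partial_s\psi\right){\rm d}^2a\,{\rm d}s=0 \label{cr}
\end{equation}
for compactly supported Lipschitz $\psi$. Let $\Sigma\subset\Gamma$ be the support of $h$.

The next lemma is a Lipschitz version of the classical jump formula for CR functions \cite{andreotti,chirka}.

\begin{lemma}\label{lem:jump}
For small $\delta$, let $Q=\{|a|,|\re\beta|,|\im\beta|<\delta\}$. There is a holomorphic function $H$ on $Q\setminus\Sigma$ such that, for a.e.\ $a$, the non-tangential limits of $H(a,\cdot)$ from above and below $\Gamma$ exist a.e.\ and differ by $h$.
\end{lemma}

\begin{pf}
Let $\chi(s)$ be smooth, equal to one for $|s|\leq2\delta$ and to zero for $|s|\geq3\delta$. The Cauchy integral
\[
\mathcal C(a,\beta)=\frac{1}{2\pi i}\int\frac{\chi\,h\,\partial_sb}{b-\beta}\,{\rm d}s
\]
is locally square integrable off $\Sigma$ and holomorphic in $\beta$. It has the required jump by the Plemelj formula, which holds a.e.\ for $L^2$ densities on graphs of small Lipschitz constant \cite{calderon}. Eq.~(\ref{cr}) with $\psi=\phi(a)\chi(s)/(b-\beta)$ shows that, off $\Sigma$,
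\[
\partial_{\bar a}\mathcal C=-\frac{1}{2\pi i}\int\frac{\chi'\,h\,\partial_{\bar a}b}{b-\beta}\,{\rm d}s=\sum_{n\geq0}R_n(a)\beta^n\,.
\]
Here $\|R_n\|_{L^2}\leq C(2\delta)^{-n}$, because $|b|\geq2\delta$ where $\chi'\neq0$. Convolution with $1/(\pi a)$ solves $\partial_{\bar a}S_n=R_n$ on $|a|<\delta$, with a bound of the same form. For a.e.\ $a$, the series $\sum S_n(a)\beta^n$ is holomorphic in $|\beta|<2\delta$. So $H=\mathcal C-\sum S_n\beta^n$ has the same jump as $\mathcal C$, and it satisfies both Cauchy--Riemann equations off $\Sigma$.
\end{pf}

We use three classical theorems.
\begin{itemize}
\item \emph{Levi} \cite{range}. Let $\rho$ be a real $C^2$ function near $0\in\CC^2$, with $\rho(0)=0$ and ${\rm d}\rho(0)\neq0$, whose complex Hessian is positive on the complex tangent line of $\{\rho=0\}$ at $0$. Then a function holomorphic on $\{\rho>0\}$ near $0$ extends holomorphically to a neighbourhood of $0$.
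\item \emph{Luzin--Privalov} \cite{goluzin}. A function holomorphic in a plane Jordan domain with rectifiable boundary vanishes identically if it has non-tangential limit zero on a set of positive length.
\item \emph{Bony} \cite{bony}. Let $A$ be relatively closed in an open set on which $\mathbf X$ is a locally Lipschitz vector field. Suppose that whenever an open ball disjoint from $A$ touches $A$, the field $\mathbf X$ is tangent to the ball at the point of contact. Then every integral curve of $\mathbf X$ that meets $A$ lies in $A$.
\end{itemize}

\begin{lemma}\label{lem:ucp}
In the coordinates above:
\begin{enumerate}
\item Suppose that $\zeta=\alpha w+\sigma\bar w+o(|w|)+O(|z|)$ with $\sigma\neq0$. Then, in some neighbourhood of the origin, either $\vF_0=0$ a.e.\ or $\vF_0\neq0$ a.e.
\item Suppose that $\vF_0=0$ in an open ball whose boundary passes through the origin with inward normal $\mathbf n\neq\pm\ve_3$. Then $\vF_0=0$ near the origin.
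\end{enumerate}
\end{lemma}

\begin{pf}
(i) Choose $c$ so that $\alpha+c\sigma=2i$, and put $\mu=c\alpha-\bar\sigma$. Then
\[
\im b=2|w|^2+\im(\mu w^2)+o(|w|^2)+O(|w||z|)+O(|\vx|^3)\,.
\]
Since $(w,z)=(a,s)+O(|\vx|^2)$, this gives $\gamma\geq|a|^2+\im(\mu a^2)-Cs^2$ near the origin. The function
\[
\rho=|a|^2+\im(\mu a^2)-C(\re\beta)^2-\im\beta
\]
satisfies the hypotheses of Levi's theorem, and $\{\rho>0\}$ lies below $\Gamma$. So in a smaller box the part of $H$ below $\Gamma$ extends to a holomorphic function $H_1$. Above $\Gamma$, the function $H-H_1$ has non-tangential limits $h$.

Suppose that $h$ vanishes on a set of positive measure in this box. By the Luzin--Privalov theorem, $(H-H_1)(a,\cdot)$ vanishes for a set of $a$ of positive measure. Hence $H=H_1$, and $h=0$ in the box.

(ii) Take $c=0$, and rotate about $\ve_3$ so that $\mathbf n=(n_1,0,n_3)$ with $n_1>0$. Use the complex coordinates $a'=n_1a+n_3\beta$ and $\beta$, and put $N=|a'|^2+|\beta|^2$. On $\Sigma$ we have $\re a'\leq CN$ and $|\im\beta|\leq CN$. Let
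\[
\rho=\re a'-(C+1)N+M(\im\beta)^2\,,\qquad M>2(C+1)\,.
\]
Near the origin, $\rho\leq-N+MC^2N^2\leq0$ on $\Sigma$. The complex Hessian of $\rho$ on $\{a'=0\}$ is $M/2-C-1>0$. By Levi's theorem, $H$ extends from $\{\rho>0\}$ to a box about the origin. The set $\{\rho>0\}$ meets both sides of $\Gamma$ arbitrarily near the origin, so the extension agrees with $H$ on both sides. The jump $h$ therefore vanishes.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:lip}]
We prove sufficiency in Steps 1--3. Assume Eq.~(\ref{ae}), so that $\vF_0$ is weakly shear-free. Let $A$ be the support of $\vF_0$, which we may assume non-empty.

\emph{Step 1: the flow is shear-free a.e.\ on $A$.} This is assumed on $\Omega$. Almost every point of $A\setminus\Omega$ is both a density point of $\{\vF_0=0\}$ and a point of differentiability of $\vV_0$. If the shear were non-zero there, Lemma~\ref{lem:ucp}(i) would give $\vF_0=0$ nearby, which is impossible at a point of $A$.

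If $A=\RR^3$, Lemmas~\ref{lem:degree} and~\ref{lem:once} now show that $\vF$ stays null. Suppose from here on that $A\neq\RR^3$.

\emph{Step 2: $\partial A$ is a union of parallel planes normal to $\vV_0$.} Centre the coordinates at a point of $\partial A$, and consider the local fields $\mathbf X_j=\ve_j-(V_{0j}/V_{03})\ve_3$, $j=1,2$. They are orthogonal to $\vV_0$. By Lemma~\ref{lem:ucp}(ii), applied at each point of contact, they satisfy the hypothesis of Bony's theorem. Their flows therefore preserve $A$ and its complement, and hence $\partial A$. Flowing from the origin along $\mathbf X_1$ and then $\mathbf X_2$ produces a Lipschitz graph $L=\{z=u(x,y)\}$ contained in $\partial A$.

Suppose that some $\mathbf X_j$ were not tangent to $L$ at a point where $u$ is differentiable. Then $z-u$ would change sign along its integral curve, and so along all nearby integral curves. These curves would meet $L$ and lie in $\partial A$. But they fill an open set, and the boundary of a closed set has no interior. Hence $\nabla u=-(V_{01},V_{02})/V_{03}$, so that $u\in C^{1,1}$ and $\vV_0$ is the unit normal of $L$.

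At a.e.\ point of $L$, the restriction of $\vV_0$ to $L$ has a symmetric differential. In coordinates centred at such a point, $L$ is given by $z=O(|w|^2)$, so $\zeta=\alpha w+\sigma\bar w+o(|w|)+O(|z|)$ with $\alpha$ real. Neither alternative of Lemma~\ref{lem:ucp}(i) can hold at a point of $\partial A$. Hence $\sigma=0$, and ${\rm d}\vV_0=\kappa\,{\rm d}\vx$ a.e.\ on $L$ for a real function $\kappa$. In the graph coordinates $(x,y)$, this says that $V_{01}$ depends only on $x$, that $V_{02}$ depends only on $y$, and that both have derivative $\kappa$. So $\kappa$ is constant, and $L$ is a piece of a sphere or a plane.

Such a piece passes through every point of $\partial A$. A curve orthogonal to $\vV_0$ is locally determined by one of its points and its projection to the $xy$-plane, so if it meets a piece it lies in that piece nearby. Continuing along paths, we find that the entire sphere or plane lies in $\partial A$ and is normal to $\vV_0$. A sphere is impossible: $\vV_0$ would have degree $\pm1$ on it, yet extends to a continuous unit field inside. Two of the planes that meet have a common normal and so coincide. Thus the planes are parallel.

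\emph{Step 3: the field is plane-fronted.} Rotate so that the planes are horizontal. Then $\vV_0=\pm\ve_3$ on $\partial A$, and each component of the interior of $A$ is a horizontal slab or half-space $S$. We claim that $\vV_0$ is constant on $S$. The argument uses a null hyperplane as a barrier, as is done in $2+1$ dimensions in \cite{allout}.

After a further rotation we may suppose that $S$ has a lower boundary $z=z_0$, on which $\vV_0=\varepsilon\ve_3$ with $\varepsilon=\pm1$. Let $\vU$ equal $\vV_0$ on $S$, and extend it to each complementary half-space by its constant boundary value. Then $\vU$ is locally Lipschitz, and shear-free a.e.\ by Step~1. For $T>0$, the map $\Phi(\vr)=\vr+\varepsilon T\vU(\vr)$ sends $\{z<z_0\}$ onto $\{z<z_0+T\}$.

If $\vV_0\neq\varepsilon\ve_3$ somewhere in $S$, then $\varepsilon U_3\leq1-\eta$ on some ball $D\subset S$, with $\eta>0$. For large $T$ the set $\Phi(D)$ also lies in $\{z<z_0+T\}$. By Eq.~(\ref{jac}), it has positive measure for all but at most one $T$. A set of positive measure is then covered twice, contrary to Lemma~\ref{lem:degree}. This proves the claim.

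So $\vV_0$ equals $\ve_3$ or $-\ve_3$ on each horizontal plane in $A$. Therefore $\vF_0$ has the form (\ref{pair}), with one of $f(\cdot,z)$, $g(\cdot,z)$ zero for each $z$. The equation $\nabla\cdot\vF_0=0$ makes $f$ and $g$ holomorphic in $w$. Since $\vF_0$ is not a head-on pair, one of them vanishes identically, and $\vF$ stays null by Eq.~(\ref{collision}).

\emph{Step 4: necessity.} Suppose that $\vF$ stays null. We have seen that $\vF_0$ is not a head-on pair. To prove Eq.~(\ref{ae}) we use a relative energy argument \cite{dafermos}. Fix $R$. For small $\delta$, the formula $\vU(t,\vr+t\vV_0(\vr))=\vV_0(\vr)$ defines a Lipschitz unit field on the truncated cone $\{0\leq t<\delta,\ |\vx|<R-t\}$, with $\partial_t\vU+(\vU\cdot\nabla)\vU=0$.

Energy and momentum conservation hold for all $L^2_\loc$ light fields, by mollification. So Eq.~(\ref{euler}) holds, and $q=W(1-\vV\cdot\vU)=\frac12W|\vV-\vU|^2$ satisfies
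\[
\partial_tq+\nabla\cdot(q\vV)=-W(V-U)^j(V-U)^k\,\partial_kU_j\leq Cq\,.
\]
Since $q=0$ initially and $|\vV|=1$, Gronwall's inequality gives $q=0$ in the cone.

Locally, then, $\vF=p\,\vm$ with $\vm\neq0$ Lipschitz and $\vU\times\vm=-i\vm$. Using $\vm\cdot\vF=0$ and $\vm\times\vF=0$, the product rule gives
\[
0=\vm\cdot(\partial_t\vF+i\nabla\times\vF)=-\vF\cdot\partial_t\vm+i\,\vF\cdot\nabla\times\vm=ip\,\vm\cdot\nabla\times\vm\,.
\]
So $\vU(t,\cdot)$ is shear-free a.e.\ where $W>0$. Now $W$ solves the continuity equation with the Lipschitz velocity $\vU$, so it is transported by $\Phi_t$. Hence, for a.e.\ $\vr\in\Omega$ with $|\vr|<R-2\delta$ and a.e.\ $t\in(0,\delta)$, the vector $\vF_0(\vr)$ is an eigenvector of $D\vU(t,\Phi_t(\vr))$. It is then an eigenvector of $D\vV_0=D\vU(I-tD\vU)^{-1}$, which is Eq.~(\ref{ae}).
\end{pf}

\section{The flow near the zeros of the field}\label{app:zeros}

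\begin{lemma}\label{lem:poly}
A non-zero polynomial field $\vP$ with $\nabla\cdot\vP=\vP\cdot\vP=\vP\cdot\nabla\times\vP=0$ is a scalar polynomial times a constant null vector.
\end{lemma}

\begin{pf}
The three equations hold on $\CC^3$. After a rotation, $p=(P_1-iP_2)/2$ is not identically zero. Where $p\neq0$ we have $\vP=p\,\vm(\zeta)$, with $\vm$ as in Eq.~(\ref{zeta}) and $\zeta=-P_3/(2p)$, and $\vm\cdot\nabla\zeta=0$. So the holomorphic flow of $\vm(\zeta)$ is $\vx\mapsto\vx+s\,\vm(\zeta(\vx))$, with Jacobian $1+s\,\vm'\cdot\nabla\zeta$. Since $\nabla\cdot(p\,\vm)=0$,
\[
p(\vx+s\,\vm)\left(1+s\,\vm'\cdot\nabla\zeta\right)=p(\vx)\neq0\,.
\]
Both factors on the left are polynomials in $s$, so $\vm'\cdot\nabla\zeta=0$. Thus $\nabla\zeta$ is parallel to $\vm'\times\vm=2i\vm$.

Suppose that $\nabla\zeta\neq0$ at some point. The nearby level sets $\{\zeta=c\}$ are then open pieces of complex planes $\Pi_c$ with conormal $\vm(c)$. The polynomial $P_3+2cp$ vanishes on all of $\Pi_c$, so $p=0$ on each line $\Pi_c\cap\Pi_{c'}$, $c'\neq c$. These lines are distinct as $c'$ varies, because any three of the vectors $\vm(c)$ are independent. Hence $p$ vanishes on $\Pi_c$, a contradiction. So $\zeta$ is constant.
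\end{pf}

We call the value of $\mathcal V$ on the constant null vector the \emph{direction} of $\vP$.

\medskip
\begin{pf}[Proof of Theorem~\ref{thm:zeros}]
Necessity follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:weak}. Let $\vF_0$ satisfy the left side of Eq.~(\ref{old}), and fix $t\neq0$. By Lemma~\ref{lem:once}, it suffices to show that a.e.\ $\vx$ has at most one preimage in $\Omega$. By Sard's theorem and Eq.~(\ref{jac}), for a.e.\ $\vx$ all its preimages in $\Omega$ have positive Jacobian.

\emph{Case (i).} Let $T_j(\vr)$ be the homogeneous term of degree $j$ in the Taylor expansion of $\vF_0$ at $\vr$, and fix a norm on polynomials. The order of $\vr$ is the least $j$ with $T_j(\vr)\neq0$. Let $\vr_0$ have order $k$, let $\vr_n\to\vr_0$ and $\delta_n\to0^+$, and put
\[
M_n=\max_{j\leq k}\delta_n^j\|T_j(\vr_n)\|\,.
\]
Then $M_n/\delta_n^k$ is bounded below. By Taylor's theorem, along a subsequence,
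\begin{equation}
\frac{\vF_0(\vr_n+\delta_n\,\cdot\,)}{M_n}\ \to\ \sum_{j\leq k}\lim_n\frac{\delta_n^jT_j(\vr_n)}{M_n}\qquad\textrm{in }C^1_\loc\,. \label{blowup}
\end{equation}
Lemma~\ref{lem:poly} applies to the limit, so its non-zero homogeneous terms have a common direction. Taking $\vr_n=\vr_0$ shows that $T_k(\vr_0)$ has a direction. We define $\vV_0(\vr_0)$ to be this direction, which extends $\vV_0$ to $\RR^3$.

We claim that the extension is continuous. Suppose that $\vr_n\to\vr_0$ and $\vV_0(\vr_n)\to\vv$; we pass freely to subsequences. Call an index $j\leq k$ \emph{good} if the polynomials $T_j(\vr_n)/\|T_j(\vr_n)\|$ converge to one with direction $\vv$, and if for each $n$ there is $\delta>0$ with
\[
\delta^j\|T_j(\vr_n)\|=\max_{l\leq k}\delta^l\|T_l(\vr_n)\|\,.
\]
We may assume that all the $\vr_n$ have the same order, and that order is good. Let $j<k$ be good, and let $\delta_n$ be the largest such $\delta$. Then
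\[
\delta_n^{k-j}\leq\|T_j(\vr_n)\|/\|T_k(\vr_n)\|\to0\,.
\]
At $\delta_n$ the maximum is also attained by some $j'>j$, which we may take independent of $n$. The terms of degrees $j$ and $j'$ in Eq.~(\ref{blowup}) both have norm one, so $j'$ is good. By induction $k$ is good, and $\vv=\vV_0(\vr_0)$. This proves the claim.

Next let $\vr_0$ be a zero of order $k$, and choose a derivative $\partial^\nu\vF_0$ of order $k$ that is non-zero at $\vr_0$. The nearby zeros of order $k$ lie on a smooth surface, because some real component of a derivative of order $k-1$ has non-zero gradient. At these zeros $\vV_0$ agrees with the smooth function $\mathcal V(\partial^\nu\vF_0)$. So the extended ray map sends them to a set of measure zero. Countably many such sets cover the zeros of $\vF_0$. Thus for a.e.\ $\vx$ all preimages lie in $\Omega$, and Lemma~\ref{lem:degree} shows that there is exactly one.

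\emph{Case (ii).} Cover the zero set by balls whose radii $\delta_n<|t|$ have arbitrarily small sum. The points $\vx$ for which the sphere $\{|\vr-\vx|=|t|\}$ meets the $n$th ball fill a volume $O(t^2\delta_n)$. So for a.e.\ $\vx$ this sphere lies in $\Omega$. On a thin shell around it, $\vV_0$ is part of the orthonormal frame $(\mathbf E_0/|\mathbf E_0|,\mathbf B_0/|\mathbf B_0|,\vV_0)$. Since $\pi_2(SO(3))=0$, the field $\vV_0$ extends from the shell to a continuous unit field $\vU$ on $\RR^3$. All preimages of $\vx$, under either $\Phi_t$ or $\vr+t\vU(\vr)$, lie on the sphere, so they are the same for both maps. Lemma~\ref{lem:degree} again shows that there is exactly one.
\end{pf}

\section*{References}
\begin{thebibliography}{99}

\bibitem{ranada} Ra\~nada A~F 1989 {\em Lett. Math. Phys.\/} {\bf 18} 97--106

\bibitem{irvine_bouwmeester} Irvine W~T~M and Bouwmeester D 2008 {\em Nat. Phys.\/} {\bf 4} 716--720

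\bibitem{kedia_tying} Kedia H, Bialynicki-Birula I, Peralta-Salas D and Irvine W~T~M 2013 {\em Phys. Rev. Lett.\/} {\bf 111} 150404

\bibitem{bode} Bode B 2021 Stable knots and links in electromagnetic fields {\em arXiv:2102.12298\/}

\bibitem{bode_ps} Bode B and Peralta-Salas D 2023 The topology of stable electromagnetic structures and Legendrian fields on the 3-sphere {\em arXiv:2302.01043\/}

\bibitem{newcomb} Newcomb W~A 1958 {\em Ann. Phys.\/} {\bf 3} 347--385

\bibitem{irvine} Irvine W~T~M 2010 {\em J. Phys. A: Math. Theor.\/} {\bf 43} 385203

\bibitem{robinson} Robinson I 1961 {\em J. Math. Phys.\/} {\bf 2} 290

\bibitem{mariot} Mariot L 1954 {\em C. R. Acad. Sci. Paris\/} {\bf 238} 2055--2056 and {\bf 239} 1189--1190

\bibitem{bampi} Bampi F 1978 {\em Gen. Rel. Grav.\/} {\bf 9} 779--782

\bibitem{coll} Coll B and Ferrando J~J 1988 {\em Gen. Rel. Grav.\/} {\bf 20} 51--64

\bibitem{kpi} Kedia H, Peralta-Salas D and Irvine W~T~M 2018 When do knots in light stay knotted? {\em J. Phys. A: Math. Theor.\/} {\bf 51} 025204

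\bibitem{baird} Baird P and Eastwood M 2013 {\em Ann. Glob. Anal. Geom.\/} {\bf 44} 73--90

\bibitem{lpt} Lions P-L, Perthame B and Tadmor E 1994 {\em J. Amer. Math. Soc.\/} {\bf 7} 169--191

\bibitem{km} Klainerman S and Machedon M 1993 {\em Comm. Pure Appl. Math.\/} {\bf 46} 1221--1268

\bibitem{penrose} Penrose R and Rindler W 1986 {\em Spinors and Space-Time\/} vol~2 (Cambridge University Press)

\bibitem{allout} Allout S, Boukholkhal A~M, Messaci L and Zeghib A 2026 Riemannian geodesic motions and null foliations {\em arXiv:2611.17544\/}

\bibitem{ball} Ball J~M 1981 {\em Proc. Roy. Soc. Edinburgh A\/} {\bf 88} 315--328

\bibitem{holland} Holland J~E and Sparling G 2001 Null electromagnetic fields and relative CR embeddings {\em arXiv:math-ph/0110041\/}

\bibitem{andreotti} Andreotti A and Hill C~D 1972 {\em Ann. Scuola Norm. Sup. Pisa\/} {\bf 26} 325--363

\bibitem{chirka} Chirka E~M 1975 {\em Math. USSR-Sb.\/} {\bf 27} 526--553

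\bibitem{calderon} Calder\'on A~P 1977 {\em Proc. Natl. Acad. Sci. USA\/} {\bf 74} 1324--1327

\bibitem{range} Range R~M 1986 {\em Holomorphic Functions and Integral Representations in Several Complex Variables\/} (Springer) ch~II

\bibitem{goluzin} Goluzin G~M 1969 {\em Geometric Theory of Functions of a Complex Variable\/} (American Mathematical Society) ch~X

\bibitem{bony} Bony J-M 1969 {\em Ann. Inst. Fourier\/} {\bf 19} 277--304

\bibitem{dafermos} Dafermos C~M 1979 {\em Arch. Rational Mech. Anal.\/} {\bf 70} 167--179

\end{thebibliography}

\end{document}
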